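\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,longtable}
\usepackage[margin=1.1in]{geometry}
\renewcommand*{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Torsion growth in odd degree]{The growth of torsion of rational elliptic curves over all number fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
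\subjclass[2020]{Primary 11G05; Secondary 11F80, 14G05}
\keywords{Elliptic curves, torsion growth, number fields of odd degree, entanglement.}

\begin{abstract}
We describe the growth of the torsion of an elliptic curve $E/\Q$ over all number fields of odd degree simultaneously. It follows one of exactly $67$ patterns. For every odd $d$ and every rational torsion group $G$, this determines the groups to which $G$ can grow in degree $d$, the combinations in which they occur on a single curve, and the largest possible number $h_\Q(d)$ of fields of growth. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the group $E(K)_{\tors}$ has the form $\cC_m\times\cC_n$, where $\cC_n$ is cyclic of order $n$. Let $\Phi(d)$ be the set of groups that arise when $[K:\Q]=d$. Mazur \cite{Mazur} showed that $\Phi(1)$ consists of the $\cC_n$ with $n\le 10$ or $n=12$ and the $\cC_2\times\cC_{2m}$ with $m\le4$. Each $\Phi(d)$ is finite by Merel's theorem \cite{Merel}, and the classification has recently reached the degrees $5$ and $6$ \cite{Naj5,Naj6}.

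If $E$ is defined over $\Q$, one can ask the finer question of where its torsion grows and what it becomes. For $G\in\Phi(1)$, let $\Phi_\Q(d,G)$ be the set of groups $E(K)_{\tors}$ with $E(\Q)_{\tors}\simeq G$ and $[K:\Q]=d$. Call $K\ne\Q$ a \emph{growth field} of $E$ if $K=\Q(E(K)_{\tors})$. The \emph{configuration} of $E$ in degree $d$ is the list of the groups $E(K)_{\tors}$, where $K$ runs over the isomorphism classes of growth fields of degree dividing $d$. We write $\mathcal H_\Q(d,G)$ for the set of nonempty configurations of curves with rational torsion $G$, and $h_\Q(d)$ for the greatest length of a configuration.

These objects have been determined one degree at a time: for $d=2$ by Gonz\'alez-Jim\'enez and Tornero \cite{GJT}, for $d=3$ by the same authors with Najman \cite{GJNT}, and for $d=5$ by Gonz\'alez-Jim\'enez \cite{GJ}. Gonz\'alez-Jim\'enez and Najman \cite{GJN} settled $d=7$ and proved that nothing grows when $d$ is prime to $210$. Their computations \cite{GJNalg} give lower bounds for small composite $d$. The degrees of individual torsion points have also been studied. The closest work is that of Bourdon, Gill, Rouse and Watson \cite{BGRW} on isolated points of odd degree on $X_1(N)$ with rational $j$-invariant; see also \cite{BN,Terao}, and \cite{BP} for curves with complex multiplication (CM).

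We solve the problem for every odd $d$. Fix $\overline\Q\subset\mathbb C$. For $n$ odd, $E(\R)[n]$ is cyclic of order $n$, and we put
$$
K_n=\Q(E(\R)[n]),\qquad \delta(n)=[K_n:\Q],\qquad \mathcal N=\{n\text{ odd}:\delta(n)\text{ is odd}\}.
$$
The primes in $\mathcal N$ are called \emph{active}. Let $F=\Q$ if $E$ has a rational point of order $2$, and otherwise let $F$ be the cubic field generated by a point of order $2$. Put $T=E(F)[2^\infty]$. When $F$ is cubic, let $c$ be the least $n\in\mathcal N$ for which $K_n$ contains a conjugate of $F$, with $c=\infty$ if there is none. The \emph{growth type} of $E$ consists of $\delta|_{\mathcal N}$, $[F:\Q]$, $T$ and $c$. Finally, put
$$
e_{11}=5,\quad e_{13}=3,\quad e_{19}=9,\quad e_{43}=21,\quad e_{67}=33,\quad e_{163}=81.
$$

\begin{theorem}\label{main1}
Let $E/\Q$ be an elliptic curve. Then $\mathcal N$ is the set of all products of powers of active primes, and $\delta$ is multiplicative on $\mathcal N$. The growth type of $E$ is one of the $67$ types in Table \ref{types}, and each of these occurs.
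\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
active & $(\delta(p),\delta(p^2),\dots)$ & $T$, for $F=\Q$ & $T$, for $c=\infty$ & $(T,c)$, for $c<\infty$\\
\hline\hline
none & & $\cC_{2^i},\ \cC_2\times\cC_{2^i}$ & $\cC_2,\cC_4,\cC_2^2$ & \\
 & & $(i=1,2,3)$ & & \\ \hline
$3$ & $(1)$ & $\cC_2,\cC_4,\cC_2^2$ & $\cC_2,\cC_4,\cC_2^2$ & $(\cC_2,9),(\cC_2,27),(\cC_2^2,9)$\\
$3$ & $(3)$ & $\cC_2,\cC_4,\cC_2^2$ & $\cC_2,\cC_4,\cC_2^2$ & $(\cC_2,3),(\cC_2,9),(\cC_2^2,9)$\\
$3$ & $(1,3)$ & $\cC_2$ & $\cC_2$ & \\
$3$ & $(1,1),\ (3,9)$ & & $\cC_2$ & \\
$3$ & $(1,3,9),\ (1,9,27)$ & & $\cC_2$ & \\ \hline
$5$ & $(1),\ (5)$ & $\cC_2$ & $\cC_2$ & \\
$5$ & $(1,5)$ & & $\cC_2$ & \\ \hline
$7$ & $(1),\ (7),\ (9)$ & & $\cC_2$ & \\
$7$ & $(3),\ (21)$ & $\cC_2$ & $\cC_2,\cC_4,\cC_2^2$ & $(\cC_2^2,7)$\\ \hline
$p\ge 11$ & $(e_p),\ (pe_p)$ & & $\cC_2$ & \\ \hline
$3$ and $7$ & $(1)$ or $(3)$ at $3$, & & $\cC_2$ & \\
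 & $(3)$ or $(21)$ at $7$ & & & \\
\hline
\end{tabular}
\medskip
\caption{The growth types. Only the first terms of each sequence are shown, and every later term is $p^2$ times the preceding one. A type is a choice of sequence together with one entry from the last three columns of its row. Here $\cC_2^2=\cC_2\times\cC_2$, and $p\ge11$ means $p\in\{11,13,19,43,67,163\}$.}\label{types}
\end{table}

The next result converts a growth type into a list of fields and groups.

\begin{theorem}\label{main2}
Let $n_0$ be the largest element of $\mathcal N$ with $\delta(n_0)=1$. Up to isomorphism, $\Q$ and the growth fields of $E$ of odd degree are obtained, once each, by letting $n$ run over the multiples of $n_0$ in $\mathcal N$ and taking:
\begin{enumerate}
\item if $F=\Q$ or $c\mid n$, the field $K_n$, of degree $\delta(n)$, with torsion $T\times\cC_n$;
\item otherwise, the field $K_n$, of degree $\delta(n)$, with torsion $\cC_n$, and the field $FK_n$, of degree $3\delta(n)$, with torsion $T\times\cC_n$. The latter is omitted if $c<\infty$ and $\delta(c)=3$.
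\end{enumerate}
For odd $d$, the set $\mathcal H_\Q(d,G)$ is therefore obtained from the types with rational torsion $G$ by keeping the fields whose degree divides $d$.
\end{theorem}

\begin{corollary}\label{corPhi}
Let $d$ be odd and $G\in\Phi(1)$. A group $H\not\simeq G$ belongs to $\Phi_\Q(d,G)$ if and only if $d$ is a multiple of a degree attached to $(G,H)$ in Table \ref{Phi}.
\end{corollary}

We also obtain a closed formula for the number of fields. Put $e_5=e_7=1$ and
$$
\nu_p(d)=\lceil v_p(d)/2\rceil\quad(p=5,7),\qquad \nu_p(d)=1+\lfloor v_p(d)/2\rfloor\quad(p=11,13,19,43,67,163).
$$
Write $[a\mid d]$ for $1$ or $0$ according as $a$ divides $d$ or not.

\begin{theorem}\label{main3}
For every odd $d$,
$$
h_\Q(d)=\max\Bigl\{\,h_0(d),\ \ [3\mid d]+\max_p\bigl([e_p\mid d]+[3e_p\mid d]\bigr)\nu_p(d)\Bigr\},
$$
where $p$ runs over the eight primes above and
$$
h_0(d)=\begin{cases}0&\text{if }v_3(d)=0,\\ 3+\lfloor v_7(d)/2\rfloor&\text{if }v_3(d)=1,\\ (v_3(d)+1)\bigl(2+\lfloor v_7(d)/2\rfloor\bigr)&\text{if }v_3(d)\ge2.\end{cases}
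$$
\end{theorem}

\begin{remark}
Some values are
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
d&3&5&7&9&15&21&25&27&45&81&125&441\\ \hline
h_\Q(d)&3&1&1&6&3&3&1&8&6&10&2&9\\ \hline
\end{array}
$$
Along the odd integers, $\limsup h_\Q(d)/(\log d)^2=1/(8\log3\log7)$.
\end{remark}

We do not treat even degrees. A complete answer there would have to decide, for infinitely many $p$, whether the normalizer of a non-split Cartan subgroup is the mod $p$ image of a non-CM curve.

The proof starts by embedding a field of odd degree in $\R$, a device that is familiar from the CM case \cite{BCS,BP}. As in \cite{BGRW,BN}, Greenberg's theorem then controls the primes $p\ge5$. Most of the work concerns the $3$-power torsion and its entanglement with $F$. Such entanglements were examined in \cite{BGRW} with computer assistance. Here we find all cubic subfields of the $3$-power tower and solve the resulting equations by reduction to curves whose rational points are classical. One of these curves is $X_1(18)$. It produces a single exceptional isogeny class, which accounts for both entries $(\cC_2^2,9)$ of Table \ref{types}.

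\subsubsection*{Notation}
Labels of curves are those of Cremona \cite{Cremona}. The discriminant of $E$ is $\Delta$; if $j\ne 0,1728$, it agrees with $j-1728$ modulo squares. We write $v_p$ for the $p$-adic valuation, $\omega$ for a primitive cube root of unity, and $\theta=1+2\omega$, so that $\theta^2=-3$. The \emph{sequence} of $E$ at $p$ is $(\delta(p^k))_{k\ge1}$, abbreviated as in Table \ref{types}.

\section{Galois representations and real torsion points}

Let $p$ be an odd prime. The Tate module $T_pE$ has a basis $e_+,e_-$ in which complex conjugation is $\iota=\diag(1,-1)$. Let $\mathcal G\subseteq\GL_2(\Z_p)$ be the image of Galois. Then $\delta(p^k)$ is the length of the $\mathcal G$-orbit of $e_+$ modulo $p^k$.

Suppose that $E$ has a rational $p$-isogeny. Of the two characters occurring in $E[p]$, exactly one is trivial on $\iota$. Call it $\chi$, and let $e$ be its order. Then $\delta(p)$ is $e$ or $pe$. So $p$ is active exactly when $e$ is odd, and this condition is invariant under isogeny. The cyclic field cut out by $\chi$ lies in $K_p$.

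A Galois stable lattice is stable under $\iota$, so it is spanned by multiples of $e_+$ and $e_-$. The curves that are $p$-power isogenous to $E$ over $\Q$ therefore form a path
$$
E_0\longrightarrow E_1\longrightarrow\cdots\longrightarrow E_m,\qquad E_{i+1}=E_i/E_i(\R)[p].
$$
Unless otherwise stated, we write $\mathcal G$ in a basis $e_+,e_-$ of $T_pE_0$. Then $T_pE_i=p^{-i}\Z_pe_+\oplus\Z_pe_-$, and the value of $\delta(p^k)$ for $E_i$ is the number of first columns of elements of $\mathcal G$ modulo $p^k\Z_p\times p^{k+i}\Z_p$. This gives the following.

\begin{lemma}\label{columns}
If the first columns of the elements of $\mathcal G$ form the set $A\times p^m\Z_p$, then for $E_i$ we have
$$
\delta(p^k)=\#(A\bmod p^k)\cdot p^{\max(0,\,k+i-m)}.
$$
\end{lemma}

\section{Isogenies and cubic fields}

We collect the classification results on which the proof depends.

\begin{theorem}[\cite{Mazur,Kenku}]\label{isog}
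The degree of a cyclic isogeny defined over $\Q$ is at most $19$ or is one of $21,25,27,37,43,67,163$. The degrees $19,27,43,67,163$ occur only for CM curves. A non-CM curve with an $11$-isogeny has $j=-121$ or is $11$-isogenous to such a curve.
\end{theorem}

\begin{theorem}[{\cite[\S5]{GJN}, \cite{Zywina}}]\label{prime}
If $p$ is active for $E$, then one of the following holds, and all cases occur.
\begin{enumerate}
\item $E$ has a rational $p$-isogeny, and $(p,e)$ is $(3,1)$, $(5,1)$, $(7,1)$, $(7,3)$, or $(p,e_p)$ with $p\in\{11,13,19,43,67,163\}$.
\item $p=7$, $\delta(7)=9$ and $j(E)=3^3\cdot5\cdot7^5/2^7$. The mod $7$ image has order $18$, normalizes a split Cartan subgroup, and has projective image $S_3$.
\end{enumerate}
\end{theorem}

The curves in (2) are twists of a curve of conductor $2450$ that is alone in its isogeny class \cite{Cremona}.

\begin{theorem}\label{adic}
Let $E/\Q$ be a non-CM curve with a rational $p$-isogeny, and let $I$ be the index of $\mathcal G$ in $\GL_2(\Z_p)$.
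\begin{enumerate}
\item If $p\ge5$, then $v_p(I)=m-1$ \textup{\cite{Greenberg,GRSS}}.
\item If $p=3$, then $v_3(I)\le2$ \textup{\cite{RSZB,SZ}}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GJNT,Najman}]\label{cubic}
The nonempty sets $\mathcal H_\Q(3,G)$ are the following.
$$
\begin{array}{|c|l|}\hline
G&\mathcal H_\Q(3,G)\\ \hline
\cC_1&[\cC_2],\ [\cC_4],\ [\cC_6],\ [\cC_2^2],\ [\cC_2\times\cC_{14}],\ [\cC_2,\cC_3],\ [\cC_4,\cC_3],\ [\cC_2^2,\cC_3],\\
&[\cC_2,\cC_7],\ [\cC_4,\cC_7],\ [\cC_2^2,\cC_7],\ [\cC_2,\cC_{13}],\ [\cC_2,\cC_3,\cC_7]\\ \hline
\cC_2&[\cC_6],\ [\cC_{14}]\\ \hline
\cC_3&[\cC_6],\ [\cC_{12}],\ [\cC_2\times\cC_6],\ [\cC_6,\cC_9],\ [\cC_6,\cC_{21}]\\ \hline
\cC_4,\ \cC_2^2&[G\times\cC_3]\\ \hline
\cC_5,\ \cC_7,\ \cC_9&[G\times\cC_2]\\ \hline
\cC_6&[\cC_{18}]\\ \hline
\end{array}
$$
The only curve over $\Q$ with a point of order $21$ over a cubic field is \texttt{162b1}, which has $j=-140625/8$.
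\end{theorem}

\section{The primary components of the torsion}

\subsection{$2$-primary torsion}
The field $F$ and the group $T$ are unchanged by isogenies of odd degree.

\begin{lemma}\label{two}
Let $K$ have odd degree. If $E(K)[2]\ne0$, then $K$ contains a conjugate $F'$ of $F$, and $E(K)[2^\infty]=E(F')[2^\infty]$. If $F$ is cubic, then $T$ is $\cC_2$, $\cC_4$ or $\cC_2^2$. The last case occurs exactly when $\Delta$ is a square. In the second case $\Q(E[4])=\Q(E[2])$ and $-\Delta$ is a square.
\end{lemma}

\begin{proof}
The extension $\Q(E[2^k])/F'$ has $2$-power degree, so it meets $K$ in $F'$. The possibilities for $T$ come from Theorem \ref{cubic}, and $E[2]\subseteq E(F)$ exactly when $F$ is Galois. Suppose that $R\in E(F)$ has order $4$. Two conjugates of $R$ with different doubles form a basis of $E[4]$. Hence $\Q(E[2])=\Q(E[4])$, and this field contains $\sqrt{-1}$.
\end{proof}

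\subsection{$p$-primary torsion, $p\ge5$}

\begin{lemma}\label{large}
Let $p\ge5$ be active. In case \textup{(1)} of Theorem \ref{prime}, either $m=1$ and the sequences of $E_0,E_1$ are $(e),(pe)$, or $p=5$, $m=2$ and the sequences of $E_0,E_1,E_2$ are $(1,5),(1),(5)$. In case \textup{(2)} the sequence is $(9)$.
\end{lemma}

\begin{proof}
In case (1), Theorem \ref{isog} gives the values of $m$. By Lemma \ref{columns} it is enough to show that the first columns form the set $\mu_e(1+p\Z_p)\times p^m\Z_p$.

Suppose that $E$ has no CM, and apply Theorem \ref{adic}. If $m=1$, then $\mathcal G$ contains every matrix that is upper unipotent modulo $p$. If $m=2$, then the image on $E_1[5]$ is diagonal, so $\mathcal G$ contains every automorphism of $T_5E_1$ that is trivial modulo $5$. Both statements give the required columns.

If $E$ has CM, then the CM field is $\Q(\sqrt{-p})$, and $T_pE_1$ is free over $\Z_p[\sqrt{-p}]$ with generator $p^{-1}e_+$. By the theory of complex multiplication, $\mathcal G$ contains a subgroup of index at most $2$ in $\Z_p[\sqrt{-p}]^\times$. So it contains all principal units, and these give the required columns.

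In case (2), let $W\subseteq M_2(\F_7)$ be the image of $\mathcal G\cap(1+7M_2(\Z_7))$ under $1+7X\mapsto X$. Under conjugation by the projective image $S_3$, the space $M_2(\F_7)$ is a sum of three non-isomorphic irreducible modules. In a basis adapted to the Cartan subgroup, these are the scalar matrices, the diagonal matrices of trace zero, and the antidiagonal matrices. The determinant is surjective, so $W$ contains the scalars. Since $v_2(j)=-7$, inertia at $2$ supplies a nonzero nilpotent element of $W$. So $W$ contains the antidiagonal matrices too. Thus $Wv=\F_7^2$ for every $v\ne0$. Taking $7$-th powers, we get $\delta(7^{k+1})=49\,\delta(7^k)$ for all $k\ge1$.
\end{proof}

\subsection{$3$-primary torsion}\label{sec3}
In this subsection and the next, $E$ has no CM and $3$ is active. Then $\chi=1$ and $m\le2$. We have $\mathcal G=\mathcal G_0\rtimes\langle\iota\rangle$, where the pro-$3$ group $\mathcal G_0$ is the image of $\Gal(\overline\Q/\Q(\omega))$. Since $E_0$ has a rational point of order $3$, it has a model
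\begin{equation}\label{model}
y^2+xy+ty=x^3,\qquad t=\frac1{\lambda+27},\qquad j(E_0)=\frac{(\lambda+27)(\lambda+3)^3}{\lambda}.
\end{equation}
The discriminants of $E_0$ and $E_1$ are $t^3(1-27t)$ and $t(1-27t)^3$. Hence $\Delta\equiv\lambda$ modulo squares, and
\begin{equation}\label{kummer3}
\Q(E_0[3])=\Q(\omega,\sqrt[3]{\lambda t}),\qquad \Q(E_1[3])=\Q(\omega,\sqrt[3]{t}).
\end{equation}
The points of order $2$ have $x=-1/(r+3)^2$, where
\begin{equation}\label{twotors}
\lambda=\frac{r^2(r+9)}{r+1},\qquad\text{or equivalently}\qquad \lambda+27=\frac{(r+3)^3}{r+1}.
\end{equation}

Let $M$ be a cubic subfield of $\Q(E[3^\infty])$. Then $M(\omega)/\Q(\omega)$ lies in a pro-$3$ extension, so it is cut out by a character $\psi:\mathcal G_0\to\Z/3\Z$. Conjugation by $\iota$ sends $\psi$ to $\pm\psi$, and we call $\psi$ \emph{even} or \emph{odd} accordingly. In the even case $M$ is cyclic. In the odd case its quadratic resolvent is $\Q(\omega)$.

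\begin{lemma}\label{m2}
If $m=2$, the sequences of $E_0,E_1,E_2$ are either $(1,3),(1),(3)$ or $(1,1),(1,3),(3,9)$. Moreover $-3\Delta$ is not a square.
\end{lemma}

\begin{proof}
In the basis of $T_3E_1$, the group $\mathcal G_0$ lies in $1+3M_2(\Z_3)$, with index at most $3$ by Theorem \ref{adic}. It therefore contains the Frattini subgroup $1+9M_2(\Z_3)$. Its image in $M_2(\F_3)$ is stable under $\iota$, so it is the sum of its diagonal and antidiagonal parts. The lower left entry is not identically zero on this image, because the path ends at $E_2$. Thus Lemma \ref{columns} applies with $A=1+3\Z_3$ or $A=1+9\Z_3$, which gives the sequences.

By \eqref{kummer3}, $\lambda+27$ is a cube, say $\lambda=-27(X^3+1)$. If $-3\lambda$ is a square, then so is $X^3+1$, and $X\in\{-1,0,2\}$ by Euler. These values give a singular curve and the CM invariants $0$ and $-12288000$.
\end{proof}

Now let $m=1$. We use the filtration by the powers of
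$$
\fP=\begin{pmatrix}3\Z_3&\Z_3\\3\Z_3&3\Z_3\end{pmatrix}.
$$
Put $I_n=1+\fP^n$ and $V_n=\fP^n/\fP^{n+1}\simeq I_n/I_{n+1}$. Then $\mathcal G_0\subseteq I_1$, with index at most $9$ by Theorem \ref{adic}. The plane $V_n$ is represented by antidiagonal matrices if $n$ is odd, and by diagonal matrices if $n$ is even. Thus $\iota$ acts on it by $(-1)^n$. Write $V_n=V_n'\oplus V_n''$, where $V_n'$ and $V_n''$ are the lines supported in the first and in the second column. Let $W_n\subseteq V_n$ be the image of $\mathcal G_0\cap I_n$.

The two coordinates on $W_1$ cut out the fields \eqref{kummer3}, and neither is zero. So either $W_1=V_1$, or $W_1$ is a line other than $V_1',V_1''$. The second case occurs exactly when $\lambda$ or $\lambda(\lambda+27)$ is a cube. The curve $y^3=\lambda(\lambda+27)$ is isomorphic to $Y^2=X^3+16$, and its only affine rational points have $\lambda=0,-27$. Therefore
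\begin{equation}\label{line}
W_1\text{ is a line}\iff\lambda\text{ is a cube}.
\end{equation}

Choose $\pi\in W_1$ with both coordinates nonzero. Then $\pi^n,\iota\pi^n$ is a basis of $V_n$, neither vector lies in $V_n''$, and
\begin{equation}\label{bracket}
[\pi,\pi^n]=0,\qquad[\pi,\iota\pi^n]=-2\iota\pi^{n+1}.
\end{equation}
When $W_1$ is a line, $1+y\mapsto y-y^2/2$ defines a homomorphism $\mathcal G_0\to\fP/\fP^3$ compatible with $\iota$, whose image is $W_1\oplus W_2$. Writing its diagonal part as $3\diag(\alpha_1,\alpha_2)$, we obtain two even characters $\alpha_1,\alpha_2:\mathcal G_0\to\Z/3\Z$.

Let $L_n$ be the field of definition of $e_+$ modulo $\fP^ne_+$. These fields interlace the towers of the two curves:
$$
L_{2k-1}=K_{3^k}(E_0),\qquad L_{2k}=K_{3^k}(E_1).
$$
In particular $L_1=\Q$ and $L_2=\Q(\sqrt[3]t)$. Let $L_\infty$ be their union.

\begin{lemma}\label{m1}
Let $m=1$. The sequences of $E_0,E_1$ are $(1,3),(3,9)$ if $W_2=V_2''$, and $(1),(3)$ otherwise. If $W_1=V_1$, then $W_2=V_2$. A cubic subfield $M$ of $L_\infty$, with character $\psi$, satisfies one of the following.
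\begin{enumerate}
\item[(a)] $M=L_2$.
\item[(b)] $W_1$ is a line, $W_2\ne V_2''$ and $\psi=\pm\alpha_1$. In this case $M\subset L_3$.
\item[(c)] $W_1$ is a line and $\alpha_1=\alpha_2$. The character $\psi$ is odd, is trivial on $I_4$, and is nontrivial on $V_3'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant modulo $9$ is a nontrivial even character of $\mathcal G_0$, so it does not factor through $W_1$. Hence $W_2$ contains an element of nonzero trace. If $W_1=V_1$, then $W_2$ also contains $\iota\pi^2$ by \eqref{bracket}, and $W_2=V_2$.

We claim that $\iota\pi^n\in W_n$ for all $n\ge3$. If $W_2\ne\langle\pi^2\rangle$, this follows from \eqref{bracket} by induction. If $W_2=\langle\pi^2\rangle$, then $W_1$ and $W_2$ already contribute a factor $9$ to $[I_1:\mathcal G_0]$, so $I_3\subseteq\mathcal G_0$.

The degree $[L_{n+1}:L_n]$ divides $3$, and it equals $3$ when $W_n\not\subseteq V_n''$. This applies to all $n\ne2$, and to $n=2$ unless $W_2=V_2''$. In that remaining case $W_1$ is a line. An element of $\mathcal G_0$ that fixes $L_2$ then lies in $I_2$, and so it fixes $L_3$. This gives the sequences.

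The character $\psi$ is trivial on the stabilizer $S$ of $e_+$ in $\mathcal G_0$. Let $n$ be the largest integer such that $\psi$ is nontrivial on $\mathcal G_0\cap I_n$. Then $\psi$ induces a nonzero linear form on $W_n$, and $\psi$ has the parity of $n$. We show that this form vanishes on $W_n\cap V_n''$. There is nothing to prove if $n=1$ and $W_1$ is a line. In all other cases $W_i\not\subseteq V_i''$ for every $i>n$. By successive approximation, $\mathcal G_0\cap I_{n+1}$ is then transitive on $e_++\fP^{n+1}e_+$. So every element of $W_n\cap V_n''$ lifts to $S$, as required.

It follows that $\iota\pi^n\notin[W_1,W_{n-1}]$ if $n\ge2$. Otherwise $\psi$ would vanish on $\iota\pi^n$, which spans $W_n$ together with $W_n\cap V_n''$. By \eqref{bracket} and the claim, three possibilities remain.

If $n=1$, then $\psi$ is a multiple of the coordinate along $V_1'$, which is (a). If $n=2$, then $W_1$ is a line, and the even character $\psi$ factors through $W_2/(W_2\cap V_2'')$, so $\psi=\pm\alpha_1$. An element of $\mathcal G_0$ that fixes $L_3$ lies in $I_2$ and has $\alpha_1=0$, which gives (b). If $n=3$, then $W_2=\langle\pi^2\rangle$ and $I_3\subseteq\mathcal G_0$, which gives (c).
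\end{proof}

The characters in (b) and (c) can be made explicit.

\begin{lemma}\label{rho}
Let $m=1$ and $\lambda=u^3$, and put $\rho=(u+3\omega)/(u+3\omega^2)$. Over $\Q(\omega)$, the character $\alpha_1$ cuts out the extension generated by $\sqrt[3]{\rho}$, and $\alpha_1-\alpha_2$ cuts out the one generated by $\sqrt[3]{\omega^2\rho}$.
\end{lemma}

\begin{proof}
We treat $u$ as a variable and specialize afterwards. The family \eqref{model} is the universal curve for $\Gamma_1(3)$, so its $3$-adic image over $\Q(\omega,\lambda)$ is $I_1$. By \eqref{kummer3}, its image over $\Q(\omega,u)$ is the full preimage of a line in $V_1$. Therefore $\alpha_1$ and $\alpha_1-\alpha_2$ define geometrically nontrivial cyclic cubic extensions of $\Q(u)$.

These extensions are unramified away from the singular fibres, which lie at $u=0,\infty$ and $u^3=-27$. They are also unramified at rational places, because $\omega\notin\Q$. So each has a Kummer generator $\kappa\rho$ with $\kappa\in\Q(\omega)^\times$. The constant $\kappa$ is determined by one place that splits.

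Over $\Q((1/u))$ our curve is a Tate curve with parameter $q=u^{-9}(1+\cdots)$, which is a ninth power. So it has a rational point of order $9$ lying over $(0,0)$. An element of the image over $\Q(\omega,u)$ that fixes such a point lies in $I_2$ and has $\alpha_1=0$. Thus $\alpha_1$ splits at $u=\infty$, where $\rho=1$.

The fibre at $u=3$ has $j=54000$. Its image over $\Q(\omega)$ is abelian, and it has $W_1\neq0$ because $t=1/54$ is not a cube. By \eqref{bracket} it has $W_2\subseteq\langle\pi^2\rangle$. Thus $\alpha_1-\alpha_2$ splits at $u=3$, where $\rho=\omega$.
\end{proof}

\subsection{$\{2,3\}$-primary torsion}
We shall use twice the following fact about $z\in\Q(\omega)^\times$. If $z/\bar z$ is a cube, then $z$ is a rational multiple of a cube. Indeed, $z=z^3(z\bar z)^{-1}(z/\bar z)^{-1}$.

\begin{lemma}\label{dioph}
Let $m=1$ and $\lambda=u^3$.
\begin{enumerate}
\item $F$ is a cubic field.
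\item $F$ is the cyclic field cut out by $\alpha_1$ if and only if $\lambda=1$.
\item No conjugate of $F$ is a field $M$ as in Lemma \ref{m1}\textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that \eqref{twotors} has a rational solution $r$, and put $z=u/r\neq0$. Then $z^3r^2+(z^3-1)r-9=0$, so $z^6+34z^3+1$ is a square $y^2$. If $z\ne1$, then $X=z/(z-1)^2$ and $Y=y/(z-1)^3$ satisfy
$$
Y^2=36X^3+(3X+1)^2.
$$
This is the curve \texttt{54a1}, whose Mordell--Weil group has order $3$ \cite{Cremona}. Its affine rational points have $X=0$, a contradiction. Hence $z=1$, $r=\pm3$ and $\lambda=\pm27$. These values give the CM invariants $54000$ and $0$.

(2) If $F$ is cyclic, then $\lambda$ is a square, so we may write $u=v^2$. Put $w=v^3$. Over $\Q(w)$, with $w$ a variable, equation \eqref{twotors} with $\lambda=w^2$ defines a cyclic cubic extension. It is ramified exactly at $w=\pm3\theta$, and it splits at $w=\infty$, where $r=-1$ is a simple solution. Its Kummer generator is therefore
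$$
\sigma=\frac{w+3\theta}{w-3\theta}=\prod_{i=0}^2\frac{v-\omega^i\theta}{v+\omega^i\theta},
\qquad\text{while}\qquad
\rho=\frac{(v-\omega^2\theta)(v+\omega^2\theta)}{(v-\omega\theta)(v+\omega\theta)}.
$$
The two fields agree exactly when $\sigma\rho$ or $\sigma^{-1}\rho$ is a cube. Changing the sign of $v$ inverts $\sigma$, so we may consider $\sigma\rho$. Modulo cubes it equals $A/\bar A$, where
$$
A=(v-\theta)(v+\omega\theta)=\tfrac12(2v^2-3v-3)+\tfrac32(1-v)\theta.
$$
The condition is thus that $A\xi^3\in\Q$ for some $\xi\in\Q(\omega)^\times$. It holds for $v=1$.

Suppose that it holds for some $v\ne1$. Then $\xi\notin\Q$, and we may take $\xi=x+\theta$ with $x\in\Q$. As $\xi^3=(x^3-9x)+3(x^2-1)\theta$, we obtain
$$
(2v^2-3v-3)(x^2-1)+(1-v)(x^3-9x)=0.
$$
In particular $x\ne\pm1$. With $x=2X+1$, the discriminant of this quadratic equation in $v$ is
$$
64\,(X^6+2X^5+5X^4+10X^3+10X^2+4X+1).
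$$
The sextic in parentheses is the one in the standard hyperelliptic model of $X_1(18)$. By Mazur's theorem the rational points of that curve are its six rational cusps, which have $X\in\{0,-1,\infty\}$. This contradicts $x\ne\pm1$.

(3) Suppose the contrary. Then $-3\Delta$ is a square, so $u=-3a^2/b^2$ with $a,b$ coprime positive integers.

We first show that $3\mid v_\ell(b)$ for every prime $\ell\ne3$. If $\ell\mid b$, then $E_0$ has multiplicative reduction at $\ell$, with $v_\ell(\Delta)=18v_\ell(b)$, and $(0,0)$ reduces to the node. The image of inertia is topologically generated by $1+18v_\ell(b)N$. Here $N$ is nilpotent, is nonzero modulo $3$, and does not kill $e_+$ modulo $3$. The lower left entry of $N$ is therefore a unit. If $3\nmid v_\ell(b)$, this generator lies in $I_3$ and spans $V_3'$, so $\psi$ is nontrivial on it. That is impossible, because inertia at $\ell$ acts on $E[2]$ through a group of order at most $2$.

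Next we use $\alpha_1=\alpha_2$. By Lemma \ref{rho}, $\omega^2\rho$ is a cube. We have $\omega^2\rho=z/\bar z$, where
$$
z=\omega a^2-\omega^2b^2=b^2+(a^2+b^2)\omega.
$$
So $z$ is a rational multiple of a cube. No rational prime divides $z$, and $\omega$ is not a rational multiple of a cube. Hence $z=\xi^3$ or $z=\theta\xi^3$ with $\xi\in\Z[\omega]$. The first case is excluded, since the coefficient of $\omega$ in a cube is divisible by $3$. Taking norms in the second case gives
$$
a^4+a^2b^2+b^4=3n^3,\qquad n\in\Z.
$$
Thus $3\nmid ab$, and so $b=y^3$ for an integer $y$. Write $2a^2+b^2=3s$. Then $3s^2+y^{12}=4n^3$, so $(12n/y^4,36s/y^6)$ lies on $Y^2=X^3-432$. This is the Fermat cubic, whose affine rational points are $(12,\pm36)$. Hence $s=b^2$, $a=b$ and $\lambda=-27$, which is excluded.
\end{proof}

\begin{proposition}\label{three}
Suppose that $E$ has no CM and that $3$ is its only active prime. Then its type is in Table \ref{types}. One has $T=\cC_2^2$ and $c<\infty$ exactly when $\lambda=1$.
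\end{proposition}

\begin{proof}
Suppose first that $\delta(9)\le3$ for $E_0$. By Theorem \ref{cubic} and Mazur's theorem, $T=\cC_2$. Moreover, $F$ is cubic if $\delta(9)=1$, and a cubic $F$ is never isomorphic to $K_9(E_0)$. If $m=2$ and $F$ is cubic, then neither $\Delta$ nor $-3\Delta$ is a square (Lemmas \ref{two} and \ref{m2}), so $c=\infty$. If $m=1$, then $W_2=V_2''$ and $\lambda$ is a cube. So $F$ is cubic by Lemma \ref{dioph}(1). The only cubic subfield of $L_\infty$ is $L_2=K_9(E_0)$, so again $c=\infty$. With the sequences given by Lemmas \ref{m2} and \ref{m1}, these types are in the table.

In the remaining case $m=1$, and $E_0,E_1$ have sequences $(1),(3)$. Mazur's theorem and Lemma \ref{two} give $T\in\{\cC_2,\cC_4,\cC_2^2\}$. Suppose that $c<\infty$. By Lemmas \ref{m1} and \ref{dioph} there are two possibilities. Either $F\simeq L_2$, in which case $T=\cC_2$ and $c=9,3$ for $E_0,E_1$ respectively. Or $\lambda=1$, in which case $F$ is cyclic and lies in $L_3$ but not in $L_2$, so $c=9$ for both curves.
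\end{proof}

\subsection{$\{2,3\}$-primary torsion of CM curves}

\begin{proposition}\label{cm}
If $E$ has CM and $3$ is its only active prime, then its type is in Table \ref{types}.
\end{proposition}

\begin{proof}
Since $E$ has a rational $3$-isogeny with $\chi=1$, it is isogenous to
$$
C_s:\ y^2+sy=x^3
$$
for a cube-free integer $s\ge1$. For this curve $\Q(C_s[3])=\Q(\omega,\sqrt[3]s)$ and $F\simeq\Q(\sqrt[3]{4s})$. Thus $F=\Q$ only for $s=2$, and otherwise $T=\cC_2$ by Lemma \ref{two}.

Put $U^n=1+\theta^n\Z_3[\omega]$, so that $U^1=\mu_3\times U^2$ and $(U^1)^3=U^4$. The module $T_3C_s$ is free over $\Z_3[\omega]$ on $e_-$, and we may take $e_+=\theta e_-$. By the theory of complex multiplication, $\mathcal G_0\subseteq U^1$ maps onto $U^1/\mu_3$. This quotient is the Galois group of the maximal abelian pro-$3$ extension of $\Q(\omega)$ unramified outside $3$.

$\bullet$ \emph{$s$ is not a power of $3$.} Inertia at a prime $\ell\ne3$ dividing $s$ acts through $\mu_3$, so $\mathcal G_0=U^1$. Then $m=1$ and $C_s=E_0$. With $L_n$ as before, $[L_n:\Q]=[U^1:U^n]=3^{n-1}$, so the sequences are $(1),(3)$. For $s=2$ the same holds for the $2$-isogenous curves, and $T$ is restricted by Mazur's theorem. For $s\ne2$, the field $F$ is not Galois. An odd cubic character of $U^1$ is trivial on $U^4$, and if it is trivial on $U^3$, then it is trivial on $U^2$. So if $F$ embeds in $L_\infty$, it first appears in $L_2$ or in $L_4$. The values of $c$ for $E_0,E_1$ are then $9,3$ or $27,9$.

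In the other cases $C_s$ has good reduction outside $3$, so $\mathcal G_0$ is a complement of $\mu_3$ in $U^1$. Since $F$ is ramified at $2$, we have $c=\infty$.

$\bullet$ \emph{$s=3$ or $9$.} The group $\mathcal G_0$ maps onto $U^1/U^2$ and contains $U^4$. It also contains $1+3\Z_3$, because $\iota$ acts by $-1$ on $U^1/\mathcal G_0$. Hence $[L_2:\Q]=3$, $[L_3:\Q]=9$, and $[L_n:\Q]=3^{n-2}$ for $n\ge4$. The sequences of $E_0,E_1$ are $(1,9,27),(3,9)$.

$\bullet$ \emph{$s=1$.} Now $\mathcal G_0=U^2$. In the basis of $T_3C_1$ it consists of the matrices $\left(\begin{smallmatrix}a&b\\-3b&a\end{smallmatrix}\right)$ with $a\in1+3\Z_3$ and $b\in3\Z_3$. Thus $m=3$ and $C_1=E_1$, and Lemma \ref{columns} applies with $A=1+3\Z_3$. The sequences of $E_0,\dots,E_3$ are $(1,3,9),(1,3),(1),(3)$.
\end{proof}

\subsection{$\{2,p\}$-primary torsion, $p\ge5$}

\begin{proposition}\label{twop}
If $p\ge5$ is the only active prime of $E$, then its type is in Table \ref{types}.
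\end{proposition}

\begin{proof}
The sequences are given by Lemma \ref{large}. In particular $[K_{p^k}:K_p]$ is a power of $p$. A root of a cubic polynomial over $\Q$ that lies in $K_{p^k}$ therefore lies in $K_p$.

In case (2) of Theorem \ref{prime}, $F$ is cubic and $j-1728=1431^2/2^7$. So the resolvent of $F$ is $\Q(\sqrt2)$, and $T=\cC_2$. The only quadratic subfield of $\Q(E[7])$ is $\Q(\sqrt{-7})$, so $c=\infty$.

In case (1), $K_{p^k}$ has $p$-power degree over the cyclic field of $\chi$. So $c<\infty$ exactly when that field contains $F$, and then $c=p$ and $T=\cC_2^2$. It is enough to determine $F$, $T$ and $c$ for $E_0$. If $p\in\{5,7,13\}$, then $E_0$ has a point of order $p$ over $\Q$ or over a cubic field. Mazur's theorem and Theorem \ref{cubic} then give the entries of the table. For $p=5$ and $m=2$ we have $F\ne\Q$, since there is no $50$-isogeny.

Let $p\in\{11,19,43,67,163\}$. Then $F$ is cubic by Theorem \ref{isog}, and we must show that $T=\cC_2$. For the CM curves $-p\Delta$ is a square, so Lemma \ref{two} applies. There remains $j=-121$. Here $j-1728=-43^2$, which excludes $\cC_2^2$. Suppose that $T=\cC_4$. Then $\Q(E[4])=\Q(E[2])$, so $-1$ is not in the mod $4$ image. As $j$ is a unit at $3$, inertia at $3$ acts through $\pm1$, and so $E$ has good reduction at $3$. The prime $3$ is inert in the resolvent $\Q(\sqrt{-1})$, so $F$ has a prime of norm $3$. Hence $4$ divides $\#E(\F_3)$. But the curves over $\F_3$ with $j=-1$ have $2$ or $6$ points.
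\end{proof}

\subsection{$\{p,q\}$-primary torsion, $p$ and $q$ odd}

\begin{proposition}\label{pq}
A curve has more than one active prime if and only if it belongs to the isogeny class \texttt{162b}. The four curves in this class have the four types in the last row of Table \ref{types}, and $\delta(3^k7^l)=\delta(3^k)\delta(7^l)$ for each of them.
\end{proposition}

\begin{proof}
By Theorem \ref{prime}, two active primes $p,q$ give a $pq$-isogeny, so $pq$ is $15$ or $21$. After an isogeny, $E$ is the first curve of both paths. If $pq=15$, it then has a rational point of order $15$, which is impossible. If $pq=21$, it has a point of order $21$ over a field of degree dividing $3$, so it is \texttt{162b1}.

For this curve $\lambda=-81/2$, which is not a cube. By \eqref{line} and Lemma \ref{m1}, the sequences at $3$ in the class are $(1),(3)$, and $L_\infty$ has no cyclic cubic subfield. By Lemma \ref{large}, the sequences at $7$ are $(3),(21)$. Let $Z$ be the cyclic cubic field of the character $\chi$ at $7$. Then $ZK_{3^k}$ has degree $3\delta(3^k)$, which is a power of $3$, whereas $[K_{7^l}:Z]$ is a power of $7$ for $l\ge1$. This proves the multiplicativity.

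Finally, $F$ is cubic with resolvent $\Q(\sqrt{-2})$, so $T=\cC_2$. The field $ZK_{3^k}$ lies in a Galois $3$-extension of $\Q(\omega)$, so it contains no conjugate of $F$. Neither does its extension $K_{3^k7^l}$, which has $7$-power degree over it. Hence $c=\infty$.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main1}]
Every prime factor of an element of $\mathcal N$ is active, because $K_p\subseteq K_n$ when $p\mid n$. Propositions \ref{three}, \ref{cm}, \ref{twop} and \ref{pq} give the converse and the multiplicativity. They also show that a curve with an active prime has its type in the table. For a curve without one, this follows from Mazur's theorem and Lemma \ref{two}. Curves of every type are given in Section \ref{examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A number field $K$ of odd degree can be embedded in $\R$. The odd part of $E(K)_{\tors}$ is then $E(\R)[n]$ for a multiple $n$ of $n_0$. As $K_n\subseteq K$, we have $n\in\mathcal N$. By Lemma \ref{two}, the field $\Q(E(K)_{\tors})$ is $K_n$ or $F'K_n$, where $F'$ is a conjugate of $F$.

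If $F=\Q$ or $c\mid n$, the same lemma shows that this field is $K_n$ and that the $2$-primary torsion is $T$. Otherwise the cubic polynomial defining $F$ is irreducible over $K_n$. Then $E(K_n)[2]=0$, and the fields $F'K_n$ are isomorphic, have degree $3\delta(n)$, and have $2$-primary torsion $T$.

It remains to see whether these fields have more odd torsion than $\cC_n$. Table \ref{types} shows that $\delta(np)>\delta(n)$ for each active $p$, so $K_n$ does not. If $F'K_n$ contains $K_{np}$, then the two fields are equal. So $c=np$ and $\delta(c)=3\delta(n)$. By the table this happens exactly when $\delta(c)=3$, and then $n=1$ and $F\simeq K_c$. The fields that remain have distinct torsion groups, so no two of them are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPhi}]
A number field has infinitely many extensions of any given degree greater than $1$ without intermediate fields, and the torsion of $E$ grows in only finitely many of them. So $H\not\simeq G$ lies in $\Phi_\Q(d,G)$ exactly when it occurs in a member of $\mathcal H_\Q(d,G)$. Table \ref{Phi} lists the degrees given by Theorem \ref{main2} that are minimal for divisibility.
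\end{proof}

{\small
\begin{longtable}{|c|l|l|}
\hline
$G$&$H$&degree\\ \hline\hline
\endhead
$\cC_1$&$\cC_2,\ \cC_4,\ \cC_2^2$&$3$\\
&$\cC_{3^k}$&$3^{\max(1,2k-2)}$\\
&$\cC_{2\cdot3^k}$&$3^{2k-1}$\\
&$\cC_{4\cdot3^k}$&$3^{2k}$\\
&$\cC_2\times\cC_{2\cdot3^k}$&$3^{\max(2,2k-1)}$\\
&$\cC_{5^k}$ $(*)$&$5^{2k-1}$\\
&$\cC_{7^k}$ $(*)$&$7^{2k-1}$ or $3\cdot7^{2k-2}$\\
&$\cC_{4\cdot7^k}$&$9\cdot7^{2k-2}$\\
&$\cC_2\times\cC_{2\cdot7^k}$&$3\cdot7^{2k-2}$\\
&$\cC_{p^k}$ $(*)$, $p=11,13,19,43,67,163$&$e_p\,p^{2k-2}$\\
&$\cC_{3^k7^l}$ $(*)$&$3^{2k}7^{2l-2}$\\ \hline
$\cC_2$&$\cC_{2p^k}$, $p=3,5$&$p^{2k-1}$\\
&$\cC_{2\cdot7^k}$&$3\cdot7^{2k-2}$\\ \hline
$\cC_3$&$\cC_{3^k}$ $(*)$&$3^{\max(k-1,2k-4)}$\\
&$\cC_{4\cdot3^k}$&$3^{2k-1}$\\
&$\cC_2\times\cC_{2\cdot3^k}$&$3^{\max(1,2k-2)}$\\
&$\cC_{3^k7^l}$ $(*)$&$3^{2k-1}7^{2l-2}$\\ \hline
$\cC_4,\ \cC_2^2$&$G\times\cC_{3^k}$&$3^{2k-1}$\\ \hline
$\cC_5$&$\cC_{5^k}$ $(*)$&$5^{\max(0,2k-3)}$\\ \hline
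$\cC_6$&$\cC_{2\cdot3^k}$, $k\ge2$&$3^{2k-3}$\\ \hline
$\cC_7$&$\cC_{7^k}$ $(*)$&$7^{2k-2}$\\ \hline
$\cC_9$&$\cC_{3^k}$ $(*)$, $k\ge2$&$3^{2k-4}$\\ \hline
$\cC_{10}$&$\cC_{2\cdot5^k}$&$5^{2k-2}$\\ \hline
$\cC_{12}$&$\cC_{4\cdot3^k}$&$3^{2k-2}$\\ \hline
$\cC_2\times\cC_6$&$\cC_2\times\cC_{2\cdot3^k}$&$3^{2k-2}$\\ \hline
\caption{Minimal odd degrees of growth from $G$ to $H$, for $k,l\ge1$. The mark $(*)$ means that $\cC_2\times H$ also occurs, in three times the degree shown. The groups $\cC_8$, $\cC_2\times\cC_4$ and $\cC_2\times\cC_8$ do not grow in odd degree.}\label{Phi}
\end{longtable}}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $f(x)$ be the number of multiples $n$ of $n_0$ in $\mathcal N$ with $\delta(n)\mid x$, and put $f(x)=0$ if $x\notin\Z$. By Theorem \ref{main2}, the configuration of $E$ in degree $d$ has length at most
$$
f(d)+f(d/3)-1.
$$
Equality holds when $F$ is cubic and $c=\infty$. Every function $\delta$ in Table \ref{types} occurs in this situation, so $h_\Q(d)$ is the maximum of this expression over the table. Put $a=v_3(d)$.

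In the last row the best choice is the sequence $(3)$ at both primes. Put $A(i)=1+\lceil i/2\rceil$ for $i\ge0$, and $A(i)=0$ for $i<0$. Then
$$
f(d)=A(a)+\bigl(1+\lfloor v_7(d)/2\rfloor\bigr)A(a-1).
$$
Since $A(i)+A(i-1)=i+2$ for $i\ge1$, the length is $h_0(d)$. When $3$ is the only active prime, the length is at most $0$, $2$ or $a+2$, according as $a=0$, $a=1$ or $a\ge2$. This does not exceed $h_0(d)$. Neither do the lengths for the sequences $(3)$, $(9)$ and $(21)$ at $7$.

For the remaining sequences at $p=5,7$ the best choice is $(p)$, and for $p\ge11$ it is $(e_p)$. These give the length $[3\mid d]+([e_p\mid d]+[3e_p\mid d])\nu_p(d)$. Without active primes the length is $[3\mid d]$.
\end{proof}

\section{Examples}\label{examples}

We finish by realizing all the types. In each case the other curves of the path $E_0,\dots,E_m$ supply the companion sequences.

\smallskip
$\bullet$ \emph{No active prime.} Each of the nine possibilities for $[F:\Q]$ and $T$ is the generic one on a modular curve of $2$-power level isomorphic to $\mathbb P^1_\Q$. For $F$ cubic and $T=\cC_4$ this is the curve $X_{20b}$ of \cite{RZB}. By Hilbert's irreducibility theorem, most members of these families have no active prime.

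$\bullet$ \emph{The prime $3$, sequences $(1)$ and $(3)$.} For $F=\Q$, take the curve $C_2$ and any curves with rational torsion $\cC_{12}$ and $\cC_2\times\cC_6$. For $c=\infty$, take $C_5$, a curve with $G=\cC_3$ and cubic configuration $[\cC_{12}]$, and the curve \eqref{model} with $\lambda=4$. For $c<\infty$, take $C_4$, $C_6$, and the curve \eqref{model} with $\lambda=1$. Indeed, $C_4$ has $F\simeq\Q(\sqrt[3]2)=L_2$. The curve $C_6$ has $F\simeq\Q(\sqrt[3]3)\not\simeq L_2$, and this field lies in $L_\infty$ because $\Q(\omega,\sqrt[3]3)/\Q(\omega)$ is abelian and unramified outside $3$.

$\bullet$ \emph{The prime $3$, other sequences.} Take $C_1$, $C_3$, a curve with rational torsion $\cC_9$, and a curve with $G=\cC_6$ and cubic configuration $[\cC_{18}]$.

$\bullet$ \emph{The primes $p\ge5$.} For $p=5$, take the class \texttt{11a} and a curve with rational torsion $\cC_{10}$. For $p=7$, take a curve with rational torsion $\cC_7$, a curve from Theorem \ref{prime}(2), a curve with $G=\cC_2$ and cubic configuration $[\cC_{14}]$, and curves with cubic configurations $[\cC_2,\cC_7]$, $[\cC_4,\cC_7]$, $[\cC_2^2,\cC_7]$ and $[\cC_2\times\cC_{14}]$. For $p\ge11$, use Theorem \ref{prime}(1).

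$\bullet$ \emph{Two active primes.} This is Proposition \ref{pq}.

\begin{example}
The value $\lambda=1$ gives the curve $y^2+28xy+784y=x^3$, with $j=1792$ and rational torsion $\cC_3$. Its field $F$ is $\Q(\zeta_7)^+$. Its other growth fields of odd degree are the $K_{3^k}$ with $k\ge2$, of degree $9^{k-1}$ and with torsion $\cC_2\times\cC_{2\cdot3^k}$. It is the only elliptic curve over $\Q$ whose torsion grows from $\cC_3$ to $\cC_2\times\cC_{18}$ in degree $9$.
\end{example}

\begin{example}
The curve of the class \texttt{162b} with sequence $(3)$ at both active primes has configuration $[\cC_2,\cC_3,\cC_7,\cC_6,\cC_{14},\cC_{21}]$ in degree $9$. It attains $h_\Q(3^k)=2k+2$ for every $k\ge2$.
\end{example}

\end{document}
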